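\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\def \le {\leqslant}
\def \ge {\geqslant}
\def \lee {\preccurlyeq}
\newcommand{\cn}[1]{\langle #1\rangle}
\newcommand{\rv}[1]{[\overleftarrow{#1}]}
\newcommand{\op}{\operatorname{op}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\centerline{\bf The size of the Fourier--Stieltjes coefficients}
\centerline{\bf of the Minkowski question mark function.}
\vskip+0.5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $d_n$ be the Fourier--Stieltjes coefficients of the Minkowski question mark function, and let $D=0.8446\ldots$ be the correlation
dimension of the corresponding measure. We prove that $\sum |d_n|^p$ converges if and only if $p>2/D$, and that the $n$-th largest of the
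numbers $|d_n|$ equals $n^{-D/2+o(1)}$. This gives the exact exponent in Salem's problem up to rearrangement.
\end{abstract}

{\bf 1.\,\,\, The function $?(x)$ and its coefficients.}\,\,\,
The Minkowski function is the increasing homeomorphism of $[0,1]$ whose value at an irrational point $x=[0;a_1,a_2,\dots]$ is
$$
?(x)=2\sum_{t\ge 1}(-1)^{t+1}2^{-(a_1+\dots+a_t)}.
$$
Let $\mu$ be the measure with distribution function $?(x)$. With respect to $\mu$ the partial quotients are independent, and each of them
takes the value $a$ with probability $2^{-a}$.

The smoothness of $?(x)$ at a point depends on how $2^{a_1+\dots+a_t}$ compares with the square of the $t$-th convergent's denominator.
Dushistova, Kan and Moshchevitin \cite{DKM} used this comparison to find sharp conditions for the derivative to be zero or infinite (see
also \cite{GA}). We show that the same two quantities determine the size of the Fourier--Stieltjes coefficients
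$$
d_n=\int_0^1 e(nx)\,d?(x),\qquad e(x)=\exp(2\pi\sqrt{-1}\,x).
$$
These numbers are real, and
\begin{equation}
?(x)=x+\sum_{n\ge1}\frac{d_n}{\pi n}\sin 2\pi nx. \label{series}
\end{equation}

{\bf 2.\,\,\, Notation and the constant $D$.}\,\,\,
For a finite sequence $w=(a_1,\dots,a_t)$ of natural numbers put $[w]=[0;a_1,\dots,a_t]$ and $S(w)=a_1+\dots+a_t$. The continuant $\cn{w}$ is
the denominator of $[w]$. We write $\overleftarrow{w}$ for the reversed sequence, and $w_-$, $w^-$ for $w$ without its first, respectively
last, digit. Concatenation is denoted by $uv$ or $u,v$. Then
\begin{equation}
[w]=\frac{\cn{w_-}}{\cn{w}},\qquad \rv{w}=\frac{\cn{w^-}}{\cn{w}},\qquad \cn{u,v}=\cn{u}\cn{v}\,(1+\rv{u}\,[v]). \label{glue}
\end{equation}
By a {\it word} we always mean a sequence of positive {\it even} length. For a word,
\begin{equation}
\cn{w}\cn{w_-^-}-\cn{w_-}\cn{w^-}=1. \label{det}
\end{equation}

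The constant $D$ is the unique root in $(0,1)$ of the equation
$$
\lim_{t\to\infty}\frac1t\log\sum_{w\in\mathbb{N}^t}4^{-S(w)}\cn{w}^{2D}=0.
$$
Its existence is proved in \cite{AL}, where the value $D/2=0.4223\ldots$ is computed. Our proofs use no numerical information on $D$.

{\bf 3.\,\,\, Results by R. Salem, T. Jordan, T. Sahlsten and G. Alkauskas.}\,\,\,
Salem \cite{SA} found the H\"older exponent of $?(x)$, deduced that $d_n$ tends to zero on average, and asked whether $d_n\to0$. Jordan and
Sahlsten \cite{JS} answered the question by developing the method of Kaufman \cite{KA} and Queff\'elec and Ramar\'e \cite{QR} (see also
\cite{PE}).

{\bf Theorem A.}\,\,\,{\it There is $\eta_0>0$ such that $d_n=O(n^{-\eta_0})$.}

Alkauskas \cite{AL} recently showed that one may take $\eta_0=0.047$. In the same paper he identified $D$ as the correlation dimension of
$\mu$.

{\bf Theorem B.}\,\,\,{\it For $N\ge1$ one has $(\mu\times\mu)\{(x,y):|x-y|\le 1/N\}\asymp N^{-D}$.}

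Integration of the Fej\'er kernel against $\mu\times\mu$ turns this into
\begin{equation}
\sum_{1\le n\le N}d_n^2\asymp N^{1-D},\qquad N\to\infty. \label{mean}
\end{equation}
So $\eta_0$ cannot exceed $D/2$, and Alkauskas put forward $D/2$ as the conjectural optimal exponent. The mean value (\ref{mean}) does not
tell whether the sum comes from many coefficients of size about $N^{-D/2}$ or from a few much larger ones. Together with $\eta_0=0.047$ it
gives the convergence of $\sum|d_n|^p$ only for $p>2+(1-D)/\eta_0\approx5.3$.

{\bf 4.\,\,\, Main results.}

{\bf Theorem 1.}\,\,\,{\it The series $\sum_{n\ge1}|d_n|^p$ converges if and only if $p>2/D=2.36\ldots$}

Let $d_1^*\ge d_2^*\ge\dots$ be the numbers $|d_1|,|d_2|,\dots$ arranged in non-increasing order.

{\bf Theorem 2.}\,\,\,{\it As $n\to\infty$ one has $d_n^*=n^{-D/2+o(1)}$.}

{\bf Theorem 3.}\,\,\,{\it

(i) For every fixed $p$ with $0<p\le 2/D$,
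$$
\sum_{1\le n\le N}|d_n|^p=N^{1-pD/2+o(1)},\qquad N\to\infty.
$$

(ii) There is $c>0$ such that for every $\varepsilon>0$ and all large $N$ the inequalities
$$
cN^{-D/2}\le|d_n|\le N^{-D/2+\varepsilon}
$$
hold for at least $N^{1-\varepsilon}$ natural numbers $n\le N$.}

Theorem 3 determines how many times, in the fractional sense, the series (\ref{series}) can be differentiated without losing absolute
convergence.

{\bf Corollary 1.}\,\,\,{\it The series $\sum n^{\gamma-1}|d_n|$ converges for $\gamma<D/2$ and diverges for $\gamma>D/2$.}

{\bf Remark.}\,\,\, We do not prove the bound $d_n=O(n^{-D/2+\varepsilon})$ for every individual $n$. Theorem 2 gives the number of
coefficients which exceed a small $y$ in modulus, namely $y^{-2/D+o(1)}$, but it does not locate them.

{\bf 5.\,\,\, A result on exponential sums over continued fractions.}\,\,\,
Theorems 1 -- 3 will be deduced from an inequality in which $\mu$ does not appear.

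{\bf Definition 1.}\,\, Let $\delta,\kappa\in(0,1)$. Let $L\ge4^{1/\kappa}$ be an integer and $\nu\ge1/\kappa$ a power of two. Let
$X_1,\dots,X_\nu$ be non-empty sets of words such that
$$
\#X_i\le L^{\delta},\qquad L\le\cn{w}^2\le L^{1+\kappa}\quad(w\in X_i),
$$
and no word of $X_i$ is a proper beginning of another word of $X_i$. The set $X=X_1\cdots X_\nu$ of all concatenations is called a
{\it $\kappa$-product of size} $N=L^\nu$.

{\bf Theorem 4.}\,\,\,{\it For any $\delta\in(0,1)$ and $\varepsilon>0$ there is $\kappa>0$ with the following property. Let $X$ be a
$\kappa$-product of size $N$, and let $x_w$ $(w\in X)$ be real numbers with $|x_w-[w]|\le1/N$. Then for all complex $c_w$
$$
\Bigg(\frac1N\sum_{\xi=0}^{N-1}\Big|\sum_{w\in X}c_we(\xi x_w)\Big|^{2/\delta}\Bigg)^{\delta/2}\le
N^{\varepsilon}\Big(\sum_{w\in X}|c_w|^2\Big)^{1/2}.
$$}

Up to the factor $N^\varepsilon$ this is the $\Lambda(2/\delta)$ inequality which Bourgain \cite{B89} proved for {\it random} sets of $N^\delta$
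frequencies. \L aba and Wang \cite{LW} used his theorem to construct random Cantor measures with nearly optimal restriction estimates.

The proof occupies Sections 6 -- 9. We factor the matrix $e(\xi x_w)$ as in the fast Fourier transform; Dyatlov and Jin \cite{DJ} used this
factorization for discrete Cantor sets. Between the two factors stands a diagonal matrix, which is very sensitive to the size of a certain
continuant. For most values of this continuant, the obvious bounds for the product can be improved by a power of $N$ (Section 9). The
remaining values are rare (Section 7). To show this we follow the way in which Bourgain and Dyatlov \cite{BD} apply the sum-product theorem.

{\bf 6.\,\,\, Lemma about continuants. More notation.}\,\,\,
In Sections 6 -- 9 we fix $\delta\in(0,1)$ and $h\in(0,1/2)$, and $\kappa$ is sufficiently small. Constants in $O(\cdot)$ and $\ll$ may depend
on $\delta$ and $h$. We write $U\lee V$ if $U\le N^{\varepsilon(\kappa)}V$, where $\varepsilon(\kappa)\to0$ as $\kappa\to0$ and the function
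$\varepsilon(\cdot)$ depends on the fixed parameters only. Since $N\ge4^{1/\kappa^2}$, fixed powers of $\log N$ and of $1/\kappa$ are $\lee1$.

A set $X_{i+1}\cdots X_{i+j}$ will be called a {\it section of size} $L^j$. Each of its words splits into factors in only one way.

{\bf Lemma 1.}\,\,\,{\it

1. For any words $u,v$ one has $|[v,u]-[v]|\le\cn{v}^{-2}$ and $|\rv{u,v}-\rv{v}|\le\cn{v}^{-2}$.

2. In a section of size $N_1$ all words satisfy $N_1\le\cn{v}^2\le N_1^{1+2\kappa}$. The points $[v]$ are $N_1^{-1-2\kappa}$-separated, and
so are the points $\rv{v}$.

3. For fixed $K$ and any words $b_j,c_j$,
\begin{equation}
\log\cn{c_0,b_1,c_1,\dots,b_K,c_K}=\sum_{j=1}^K\log\cn{c_{j-1},b_j,c_j}-\sum_{j=1}^{K-1}\log\cn{c_j}+O\big(\max_j\cn{c_j}^{-2}\big).
\label{chain}
\end{equation}}

{\bf Proof.}\,\, Statement 1 is the usual estimate for convergents. The bounds in statement 2 follow from (\ref{glue}) and $4\le L^\kappa$.
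The separation follows from them, because a rational number has at most one expansion of even length. By (\ref{glue}) and statement 1,
$$
\frac{\cn{u,c,v}\cn{c}}{\cn{u,c}\cn{c,v}}=\frac{1+\rv{u,c}\,[v]}{1+\rv{c}\,[v]}=1+O(\cn{c}^{-2}).
$$
Induction on $K$ gives (\ref{chain}). $\square$

A {\it state} is a pair $z=(s,\theta)\in[0,1]^2$. It attaches to each word $v$ the point
$$
x_z(v)=\frac{s[v]}{1+\theta[v]}.
$$
For a word $u$ from a section of size $N_1$ define a new state by
\begin{equation}
z\cdot u=\left(\frac{sN_1}{Q^2},\ \frac{\cn{u^-}+\theta\cn{u^-_-}}{Q}\right),\qquad Q=\cn{u}+\theta\cn{u_-}=\cn{u}(1+\theta[u]).
\label{state}
\end{equation}
A direct calculation with (\ref{glue}) and (\ref{det}) gives
\begin{equation}
x_z(uv)=x_z(u)+N_1^{-1}x_{z\cdot u}(v),\qquad (z\cdot u)\cdot v=z\cdot(uv). \label{split}
\end{equation}
Both $x_z(u)$ and $z\cdot u$ are Lipschitz functions of $z$ with an absolute constant. The first coordinate of $z\cdot u$ lies between
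$sN_1^{-3\kappa}$ and $s$. The second one has derivative $Q^{-2}$ in $\theta$, so it differs from $\rv{u}$ by at most $1/N_1$.

A {\it system} is a section together with a state. A {\it $\kappa$-system} is a $\kappa$-product of size $N$ together with a state for which
$s\ge N^{-\kappa}$.

{\bf 7.\,\,\, Estimates with random continuants.}\,\,\,
We need the following consequence of Bourgain's discretized sum-product theorem \cite{B10}. It is a special case of
\cite[Proposition 3.2]{BD}.

{\bf Theorem C.}\,\,\,{\it For every $\delta_0>0$ there are $K\in\mathbb{N}$ and $\varepsilon_0\in(0,1]$ with the following property. Let
$|\eta|\ge1$, and let $\mu_1,\dots,\mu_K$ be measures on $[1,2]$ of mass at most $1$ such that
$$
(\mu_j\times\mu_j)\{|x-y|\le\sigma\}\le2\sigma^{\delta_0}\qquad\text{for }\ |\eta|^{-1}\le\sigma\le|\eta|^{-\varepsilon_0}.
$$
Then $\int e(\eta x_1\cdots x_K)\,d\mu_1(x_1)\cdots d\mu_K(x_K)=O_{\delta_0}(|\eta|^{-\varepsilon_0})$.}

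Take $K,\varepsilon_0$ corresponding to $\delta_0=h/12$ and put
$$
t=\lceil122/(h\varepsilon_0)\rceil,\qquad \ell=20(K+1)t.
$$
Let $m$ be the least power of two with $m\ge200\ell^2+9\ell$, and let $k=m-2\ell$. All these numbers depend on $h$ only.

Consider a $\kappa$-system $(X,z)$ of size $N$. Cut $X$ into $m$ sections $Y_1,\dots,Y_m$ of equal size, and put
$$
r=N^{1/m},\qquad R=r^\ell.
$$
A word of $X$ has the form $w=w_1\cdots w_m$ with $w_i\in Y_i$; we call the $w_i$ its {\it blocks}. To {\it round} a state means to round both
coordinates up to multiples of $1/r$. The {\it rounded states} of $w$ are defined recursively: $z_0$ is the rounding of $z$, and $z_i$ is the
rounding of $z_{i-1}\cdot w_i$. Each $z_i$ takes at most $r^3$ values, and
\begin{equation}
z_i=z\cdot(w_1\cdots w_i)+O(1/r). \label{round}
\end{equation}
The first coordinates of both states in (\ref{round}) are at least $N^{-4\kappa}$.

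{\bf Definition 2.}\,\, A {\it chain} is a random word of $X$ such that the law of $w_i$, given $w_1,\dots,w_{i-1}$, depends only on $i$ and
$z_{i-1}$ and gives each block probability at most $2r^{-h}$.

A chain has the following three properties. They remain true when some initial blocks are fixed.

(I) Fix the rounded states at some positions. Then the strings of blocks between consecutive positions become independent, and the law of
each string depends only on the states at its ends. This is the Markov property.

(II) Let $v$ be a string of at least $i$ consecutive blocks, and let $I$ be an interval of length $O(r^{-i})$. Each of the events $[v]\in I$
and $\rv{v}\in I$ has probability $\lee r^{-hi}$. Indeed, by Lemma 1 such an event leaves $\lee1$ choices for the first, respectively the last,
$i$ blocks of $v$.

(III) Let $v'$ be a copy of this string which is conditionally independent of $v$, given the states at its two ends. Each of the events
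$[v]-[v']=O(r^{-i})$ and $\rv{v}-\rv{v'}=O(r^{-i})$ has probability $\lee r^{3-hi}$. Indeed, conditioning on a final state of probability $P$
multiplies the bound in (II) by at most $1/P$, and there are at most $r^3$ final states.

{\bf Lemma 2.}\,\,\,{\it Fix some initial blocks of a chain and a word $c$. Let $U$ be the string of the next $3\ell$ blocks, $z'$ the rounded
state at its end, and $c'$ the string of the following $7\ell$ blocks. Then for $R^{1/2}\le|\tau|\le R^3$
$$
\E\,\Big|\,\E\big(e(\tau\log\cn{c,U,c'})\ \big|\ z',c'\big)\Big|\le r^{-1/5}.
$$}

{\bf Proof.}\,\, Define the integer $J$ by $r^{3t}\le|\tau|r^{-J}<r^{3t+1}$. Then $(6K+5)t\le J\le3\ell-3t$. So we may write
$$
U=u\,W\,v\,U',\qquad W=c_0b_1c_1\cdots b_Kc_K,
$$
where each of $u,v,b_1,\dots,b_K$ has $t$ blocks, each $c_j$ has at least $5t$ blocks, and $W$ has $J$ blocks. Let $\mathcal{G}$ consist of
$c_0,\dots,c_K,U',c'$ and of the rounded states at the ends of $u,v,b_1,\dots,b_K$. These data determine $z'$ and $c'$. It is therefore
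enough to prove that $\E|\chi|^4\ll1/r$, where
$$
\chi=\E\big(e(\tau\log\cn{c,U,c'})\,\big|\,\mathcal{G}\big).
$$

Given $\mathcal{G}$, the strings $u,v,b_1,\dots,b_K$ are independent by (I). Let $u',v'$ be independent copies of $u,v$, and put
$$
\theta=\rv{c,u},\quad\theta'=\rv{c,u'},\quad x=[v,U',c'],\quad x'=[v',U',c'].
$$
By (\ref{glue}) we have $\cn{c,U,c'}=\cn{c,u}\cn{v,U',c'}\,\Pi(\theta,x)$ with
$$
\Pi(\theta,x)=\cn{W}+\theta\cn{W_-}+x\cn{W^-}+\theta x\cn{W^-_-}.
$$
By (\ref{det}), $\partial_\theta\partial_x\log\Pi=\Pi^{-2}$. We apply H\"older's inequality in $b=(b_1,\dots,b_K)$ and then the Cauchy--Schwarz
inequality in $u$ and in $v$. This gives
\begin{equation}
|\chi|^4\le\E_{u,u',v,v'}\big|\E_b\,e(\tau\Delta)\big|,\qquad\Delta=\int_\theta^{\theta'}\!\!\int_x^{x'}\Pi^{-2}. \label{box}
\end{equation}
By Lemma 1, uniformly on the unit square,
$$
\Pi(\theta,x)=\cn{W}(1+\theta[c_0])(1+x\rv{c_K})(1+O(r^{-5t})).
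$$
Now we apply (\ref{chain}) to $\cn{W}$. As $|\tau|\cn{W}^{-2}\le r^{3t+1}$, we obtain
\begin{equation}
\tau\Delta=\Gamma\zeta_1\cdots\zeta_K+O(1/r),\qquad\zeta_j=\cn{c_{j-1},b_j,c_j}^{-2}, \label{phase}
\end{equation}
where $\Gamma$ does not depend on $b$, and
$$
|\Gamma|\zeta_1\cdots\zeta_K\asymp|\tau|\cn{W}^{-2}|\theta-\theta'|\,|x-x'|.
$$
By (III), outside an event of probability $O(1/r)$ both $|\theta-\theta'|$ and $|x-x'|$ exceed $r^{-t}$. In that case
\begin{equation}
r^{t-1}\le|\Gamma|\zeta_1\cdots\zeta_K\le r^{3t+2}. \label{size}
\end{equation}

Next we check that $\zeta_j$ is not concentrated. Let $b_j'$ be an independent copy of $b_j$ given $\mathcal{G}$, and let $\zeta_j'$ be the
corresponding value. Take $\sigma\in[r^{-4t},r^{-60/h}]$, and let $i$ be the largest integer with $\sigma\le r^{-4i}$. Then $1\le i\le t$. Put
$\vartheta=\rv{c_{j-1},b_j}$ and $\vartheta'=\rv{c_{j-1},b_j'}$. By (III), the event $|\vartheta-\vartheta'|\le r^{-i}$ has probability
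$\lee r^{3-hi}$. Moreover,
$$
\log\frac{\zeta_j'}{\zeta_j}=2\log\frac{\cn{c_{j-1},b_j}}{\cn{c_{j-1},b_j'}}+2\log\frac{1+\vartheta[c_j]}{1+\vartheta'[c_j]}.
$$
This is a monotone function of $[c_j]$ whose derivative is at least $|\vartheta-\vartheta'|/2$ in modulus. If $|\vartheta-\vartheta'|>r^{-i}$, the
inequality $|\log(\zeta_j'/\zeta_j)|\le\sigma$ thus confines $[c_j]$ to an interval of length $r^{-i}$. Given the state at its beginning, $c_j$
is independent of $c_{j-1},b_j,b_j'$, so (II) applies. Altogether
$$
\mathbb{P}\big(|\log(\zeta_j'/\zeta_j)|\le\sigma\big)\le r^{4-hi}\le r^5\sigma^{h/4}\le\sigma^{h/6}.
$$
Apply Markov's inequality to those $\sigma$ which are powers of two. We find that, outside a set of values of $\mathcal{G}$ of probability
$O(1/r)$, for all $j$
\begin{equation}
\mathbb{P}\big(|\log(\zeta_j'/\zeta_j)|\le\sigma\ \big|\ \mathcal{G}\big)\le2\sigma^{h/12},\qquad r^{-4t}\le\sigma\le r^{-61/h}. \label{noncon}
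\end{equation}

Suppose that (\ref{size}) and (\ref{noncon}) hold. Split the law of each $\zeta_j$ into $O(\log r)$ dyadic parts and rescale each part to
$[1,2]$. Then $\E_b\,e(\Gamma\zeta_1\cdots\zeta_K)$ becomes a sum of $O(\log^Kr)$ integrals as in Theorem C, with $r^{t/2}\le|\eta|\le r^{4t}$.
By the choice of $t$, the hypothesis of Theorem C follows from (\ref{noncon}), and the sum is $O(1/r)$. Now (\ref{box}) and (\ref{phase}) give
$\E|\chi|^4\ll1/r$. $\square$

For the string $u=w_1\cdots w_k$ we put
\begin{equation}
(s_u,\theta_u)=z\cdot u,\qquad\theta_*=\rv{w_{k-2\ell+1}\cdots w_k},\qquad j=\lfloor4R^2s_u\rfloor. \label{data}
\end{equation}
Note that $|\theta_u-\theta_*|\le R^{-2}$. A {\it group} is a set of integers of the form $\{j:4Rg\le j<4R(g+1)\}$ with $g\in\mathbb{Z}$. The next
lemma says that $j$ is well distributed inside its group.

{\bf Lemma 3.}\,\,\,{\it Let $F(z_k,\theta_*,j)$ take values in $[0,1]$. Suppose that for all values of the first two arguments its mean over
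every group is at most $\rho$. Then for every chain
$$
\E\,F(z_k,\theta_*,j)\ll\rho+1/R.
$$}

{\bf Proof.}\,\, Put $G=20\ell$ and write $u=c_0U_1c_1\cdots U_Gc_G$. Here each $U_g$ has $3\ell$ blocks, each of $c_1,\dots,c_G$ has $7\ell$
blocks, and $c_0$ has at least $7\ell$ blocks. Let $\mathcal{F}$ consist of all the $c_g$ and of the rounded states at the ends of all the
$U_g$. These data determine $z_k$ and $\theta_*$. Let $\varrho$ be the law of $y=\log s_u$ given $\mathcal{F}$.

By (\ref{state}) and (\ref{chain}), $y$ equals $-2\sum_g\log\cn{c_{g-1},U_g,c_g}+O(R^{-7})$ plus a function of $\mathcal{F}$. So by (I),
$$
|\widehat\varrho(\tau)|\le\prod_{g=1}^G\Big|\E\big(e(2\tau\log\cn{c_{g-1},U_g,c_g})\,\big|\,\mathcal{F}\big)\Big|+O(|\tau|R^{-7}).
$$
The factors with index less than $g$ are determined by the blocks which precede $U_g$. We apply Lemma 2 for $g=G,G-1,\dots,1$ in turn and get
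\begin{equation}
\E|\widehat\varrho(\tau)|\ll R^{-4},\qquad R^{1/2}\le|\tau|\le T:=8R^2. \label{mellin}
\end{equation}

We may set $F=0$ on the groups which never occur. Given $\mathcal{F}$, regard $F$ as a step function of $y$. Its support lies in an interval of
length $O(\log N)$. Each value of $j$ occupies an interval of length at least $1/T$. Within a group these lengths are comparable, and their
sum is at most $R^{-1/2}$, because $s_u\ge N^{-4\kappa}$.

Put $\Phi(y)=2T(\sin Ty/Ty)^2$. Then $\Phi\ge T$ on $[-1/T,1/T]$, so
$$
\int F\,d\varrho\le\int F(y)\,(\varrho*\Phi)(y)\,dy.
$$
Let $V(y)=R^{1/2}V_0(R^{1/2}y)$, where $V_0$ is a fixed Schwartz function with $\widehat{V_0}=1$ on $[-1,1]$. As $\widehat\Phi$ is bounded and
vanishes outside $[-T,T]$,
$$
\|\varrho*\Phi-\varrho*\Phi*V\|_\infty\ll\int_{R^{1/2}\le|\tau|\le T}|\widehat\varrho(\tau)|\,d\tau.
$$
By (\ref{mellin}), this difference contributes $O(R^{-2}\log N)$ to $\E F$. Finally, the hypothesis on the groups gives
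$\int F(y)|V(y-y_0)|\,dy\ll\rho$ for every $y_0$. Hence $\varrho*\Phi*V$ contributes $O(\rho)$. $\square$

{\bf 8.\,\,\, Inequalities with matrices.}\,\,\,
By $\|M\|$ we denote the operator norm from $\ell^2$ to $\ell^2$.

{\bf Lemma 4.}\,\,\,{\it Let $y_\xi$ and $y'_w$ be real numbers with $\max|y_\xi|\cdot\max|y'_w|=O(1)$. If each entry $M(\xi,w)$ is multiplied by
$e(y_\xi y'_w)$, then $\|M\|$ changes by at most a bounded factor.}

{\bf Proof.}\,\, Expand the exponential in a power series. The term of degree $q$ multiplies $M$ by diagonal matrices on both sides, and so has
norm at most $O(1)^q\|M\|/q!$. The inverse operation is of the same kind. $\square$

Consider a system $(X,z)$ of size $N$ and a positive probability vector $\lambda$ on $\{0,\dots,N-1\}$. An {\it amplitude} is any complex function
$f(\xi,w)$ with $0\le\xi<N$ and $w\in X$. Its {\it matrix} is
$$
M_f(\xi,w)=N^{-\delta/2}\lambda(\xi)^{(1-\delta)/2}f(\xi,w)\,e(\xi x_z(w)).
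$$
We use three norms:
$$
\op(f)=\|M_f\|,\qquad\col(f)^2=\max_w\sum_\xi|M_f(\xi,w)|^2,\qquad\row(f)^2=\max_\xi N^{-\delta}\sum_w|f(\xi,w)|^2.
$$
The last two do not depend on the state. Since $\#X\le N^\delta$ and $\sum\lambda(\xi)^{1-\delta}\le N^\delta$, we have
\begin{equation}
\col(1)\le1,\qquad\row(1)\le1,\qquad\op(f)\le N^{1/2}\min(\col(f),\row(f)). \label{triv}
\end{equation}

Now cut $X$ into two sections $X',X''$ of sizes $N_1,N_2$. Write $w=uv$ accordingly, and write $\xi=\alpha+N_1\omega$ with $0\le\alpha<N_1$. Let
$\lambda(\xi)=\lambda'(\alpha|\omega)\lambda''(\omega)$ be the factorization into the conditional and the marginal law.

{\bf Lemma 5.}\,\,\,{\it Let $f(\xi,w)=f'_\omega(\alpha,u)f''_u(\omega,v)$. Regard $f'_\omega$ as an amplitude for $(X',z)$ and
$\lambda'(\cdot|\omega)$, with matrix $A_\omega$. Regard $f''_u$ as an amplitude for $(X'',z\cdot u)$ and $\lambda''$, with matrix $B_u$. Then
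\begin{equation}
M_f(\xi,w)=A_\omega(\alpha,u)\,e(N_1\omega x_z(u))\,B_u(\omega,v)\cdot e(\alpha x_{z\cdot u}(v)/N_1). \label{fft}
\end{equation}
Moreover $\op(f)\ll\max_\omega\op(f'_\omega)\cdot\max_u\op(f''_u)$, and the same holds for $\col$ and for $\row$.}

{\bf Proof.}\,\, Formula (\ref{fft}) follows from (\ref{split}). By Lemma 4 we may omit its last factor when estimating the norm. What remains is
the product of the block diagonal matrix $\bigoplus_\omega A_\omega$, a diagonal unitary matrix indexed by the pairs $(\omega,u)$, and the block
diagonal matrix $\bigoplus_uB_u$. This proves the bound for $\op$. For $\col$ we sum first over $\alpha$, and for $\row$ first over $v$.
$\square$

{\bf 9.\,\,\, Admissible exponents.}

{\bf Definition 3.}\,\, A number $a\ge0$ is {\it admissible} if, for every $\kappa$-system of size $N$ and every $\lambda$, the constant amplitude
$1$ is a sum of $\lee1$ amplitudes $f$, each of which satisfies
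\begin{equation}
\col(f)\lee N^{-\beta},\qquad\row(f)\lee N^{-\gamma},\qquad\op(f)\lee N^{a+h(\beta+\gamma)} \label{type}
\end{equation}
with some $\beta,\gamma\ge0$ depending on $f$.

By (\ref{triv}) the number $1/2$ is admissible. If $\beta$ or $\gamma$ exceeds $1/2$, then $\op(f)\lee1$ by (\ref{triv}), and we may replace both
by $0$. We may also round $\beta,\gamma$ down to multiples of $\kappa$ and add together the amplitudes with the same pair. So we may assume that
there is exactly one summand, possibly zero, for each pair $(\beta,\gamma)$ of multiples of $\kappa$ in $[0,1/2]$.

{\bf Lemma 6.}\,\,\,{\it If $a\ge h$ is admissible, then so is $a-h^2/(4m)$.}

{\bf Proof.}\,\, Take a $\kappa$-system $(X,z)$ and a vector $\lambda$. We keep the notation of Section 7.

{\bf Step 1. Decomposition in each block.}\,\, Write $\xi=\xi_1+r\xi_2+\dots+r^{m-1}\xi_m$ with digits $0\le\xi_i<r$. For each $i$ and each value
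of $z_{i-1}$, the pair $(Y_i,z_{i-1})$ is a $4m\kappa$-system of size $r$. We apply Definition 3 to it, with the conditional law of $\xi_i$ given
$\xi_{i+1},\dots,\xi_m$ as the probability vector.

Let $g$ be one of the resulting amplitudes and $(\beta,\gamma)$ its pair. Write $g=g^\sharp+g^\flat$, where $g^\sharp$ keeps the values with
$|g|^2>r^{\delta-2\gamma-h}$. If $\#Y_i<r^h$, we put $g^\sharp=g$ instead. Each row of $g^\sharp$ has $\lee r^h$ non-zero entries, so the
Cauchy--Schwarz inequality gives
\begin{equation}
\op(g^\sharp)\lee r^{h/2}\col(g)\lee r^{h/2}. \label{sharp}
\end{equation}
In particular, both $g^\sharp$ and $g^\flat$ satisfy (\ref{type}) with $r$ in place of $N$.

Multiplying the $m$ decompositions, we represent $1$ as a sum of $\lee1$ amplitudes
$$
f(\xi,w)=\prod_{i=1}^mf_i(\xi_i,w_i;\,z_{i-1},\xi_{i+1},\dots,\xi_m).
$$
In each product, the pair $(\beta_i,\gamma_i)$ of $f_i$ and its sign $\sharp$ or $\flat$ do not depend on the arguments. Fix one such product.
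Put
$$
C_i=r^{-\beta_i},\qquad P_i=r^{a+h(\beta_i+\gamma_i)}\ge r^h,
$$
and let $\beta,\gamma$ be the arithmetic means of the $\beta_i$ and of the $\gamma_i$.

By Lemma 4, the bound $\op(f_i)\lee P_i$ holds for every state within $O(1/r)$ of $z_{i-1}$. So Lemma 5 and (\ref{round}) show that $f$
satisfies (\ref{type}). It is enough to prove the following claim.

{\it The amplitude $f$ is a sum of at most three amplitudes, each of which satisfies (\ref{type}) with an additional factor $r^{-h/4}$ in one of
the three bounds.}

Indeed, $r^{-h/4}=N^{-h/(4m)}$. A gain in $\op$ lowers $a$ by $h/(4m)$. A gain in $\col$ or $\row$ raises $\beta$ or $\gamma$ by $h/(4m)$, and so
lowers $a$ by $h^2/(4m)$.

If some $f_i$ has the sign $\sharp$, the claim follows from (\ref{sharp}) and Lemma 5. From now on all signs are $\flat$ and $f\neq0$.

{\bf Step 2. The last $2\ell$ blocks.}\,\, Write $w=uvb$, where $u$ has $k$ blocks and each of $v,b$ has $\ell$ blocks. Write
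$\lfloor\xi/r^k\rfloor=\alpha+R\omega$ with $0\le\alpha,\omega<R$. Fix $u$ and consider $\tilde f=f_{k+1}\cdots f_m$. This is an amplitude for the
system $(Y_{k+1}\cdots Y_m,\,z\cdot u)$ of size $R^2$, and it depends on $u$ only through $z_k$. Let $\theta_*$ and $j$ be as in (\ref{data}), and
put $s_*=\lfloor Rs_u\rfloor/R$.

Let $A_\omega(\alpha,v)$ and $B_v(\omega,b)$ be the matrices which Lemma 5 attaches to $\tilde f$ when the state $z\cdot u$ is replaced by
$(s_*,\theta_*)$. They depend on $u$ only through $z_k$, $\theta_*$ and {\it the group of} $j$. Put
$$
M_j(\alpha+R\omega,\,vb)=A_\omega(\alpha,v)\,e\Big(\frac{j\omega\varphi(v)}{4R}\Big)B_v(\omega,b),\qquad\varphi(v)=\frac{[v]}{1+\theta_*[v]}.
$$
The state $(s_*,\theta_*)$ is within $O(1/R)$ of $z\cdot u$, and $x_{z\cdot u}(v)=j\varphi(v)/(4R^2)+O(R^{-2})$. So by (\ref{fft}) the true matrix
of $\tilde f$ is obtained from $M_j$ by four operations of the kind described in Lemma 4. Consequently, any decomposition of $M_j$ into a sum
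of matrices gives a decomposition of $\tilde f$. Under this passage the moduli of the entries are preserved, and operator norms change by
bounded factors.

Let $P_A,C_A$ be the products of the $P_i$ and of the $C_i$ over $k<i\le k+\ell$. Let $P_B,C_B$ be the products over $k+\ell<i\le m$. Put
$P=P_AP_B$ and $C=C_AC_B$. As in Step 1, we have $\|A_\omega\|\lee P_A$ and $\|B_v\|\lee P_B$, and the columns of these matrices have norms
$\lee C_A$ and $\lee C_B$.

If we keep only one column or only one row of $f_i$, its norm $\op$ becomes $\lee1\le r^{-h}P_i$. We use this for $i=k+1$ and for $i=m$. Then
Lemma 5 gives two further bounds.

(a) The columns of $A_\omega$ with a prescribed first block of $v$ form a matrix of norm $\lee r^{-h}P_A$.

(b) The rows of $B_v$ with a prescribed leading digit $\xi_m$ of $\omega$ form a matrix of norm $\lee r^{-h}P_B$.

{\bf Step 3. Averaging over a group.}\,\, Let $Z_j(vb)$ be the squared norm of the column $vb$ of the matrix $M_j^*M_j$. We show that for every
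column the mean of $Z_j(vb)$ over the group satisfies
\begin{equation}
\frac1{4R}\sum_jZ_j(vb)\lee r^{-2h}P^2C^2. \label{main}
\end{equation}
Put $H_\omega=A_\omega^*A_\omega$. Multiplying out the matrices, we get
$$
Z_j(vb)=\sum_{v'}\|B_{v'}^*\psi_{j,v'}\|^2,\qquad
\psi_{j,v'}(\omega)=H_\omega(v',v)B_v(\omega,b)\,e\Big(\frac{j\omega(\varphi(v)-\varphi(v'))}{4R}\Big).
$$
The numbers $|\psi_{j,v'}(\omega)|$ do not depend on $j$. Since $\sum_{v'}|H_\omega(v',v)|^2\lee P_A^2C_A^2$, we have
\begin{equation}
\sum_{v'}\|\psi_{j,v'}\|^2\lee P_A^2C^2. \label{psi}
\end{equation}

{\bf Case 1:} $|\varphi(v)-\varphi(v')|\le1/r$. By Lemma 1 there are $\lee1$ choices for the first block of $v'$. By (a), these $v'$ contribute
$\lee r^{-2h}P_A^2C^2$ to the sum (\ref{psi}). So they contribute $\lee r^{-2h}P^2C^2$ to $Z_j(vb)$ for every $j$.

{\bf Case 2:} $|\varphi(v)-\varphi(v')|>1/r$. With $\psi=\psi_{j,v'}$ and $B=B_{v'}$ write
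$$
\|B^*\psi\|^2=\sum_{\omega,\omega'}(BB^*)(\omega,\omega')\,\overline{\psi(\omega)}\psi(\omega').
$$
By (b), the pairs $\omega,\omega'$ whose leading digits differ by at most $1$ contribute $\lee r^{-2h}P_B^2\|\psi\|^2$. For the other pairs
$|\omega-\omega'|\ge R/r$, and so
$$
\frac1{4r^2}\le\frac{|\omega-\omega'|\,|\varphi(v)-\varphi(v')|}{4R}\le\frac14.
$$
For such a pair the mean over $4R$ consecutive values of $j$ is a geometric sum, which produces a factor $O(r^2/R)$. The Hilbert--Schmidt norm
of $BB^*$ is at most $R^{1/2}\|B\|^2$. Hence these pairs contribute $\lee r^2R^{-1/2}P_B^2\|\psi\|^2$ to the mean. Here
$r^2R^{-1/2}\le r^{-2h}$, because $\ell\ge6$.

We sum over $v'$ with the help of (\ref{psi}) and obtain (\ref{main}).

{\bf Step 4. The three parts.}\,\, Call a column $vb$ {\it bad} if $Z_j(vb)>r^{-h}P^2C^2$. Let $M$ be the matrix $M_j$ with its bad columns
replaced by zeros. Let $E$ be the orthogonal projection onto the span of the eigenvectors of $M^*M$ with eigenvalues greater than
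$r^{-h/2}P^2$. Then
$$
M_j=M(1-E)+ME+(M_j-M).
$$
In none of the three terms is the operator norm, or the norm of any row or column, larger than in $M_j$. For the columns this holds because
$E$ commutes with $M^*M$. For each $u$ we thus get a decomposition of $\tilde f$. Multiplying it by $f_1\cdots f_k$, we get
$f=f^{(1)}+f^{(2)}+f^{(3)}$. By Lemma 5 each part satisfies (\ref{type}).

For the first part, $\|M(1-E)\|\le r^{-h/4}P$. So Lemma 5 gives the required gain in $\op(f^{(1)})$.

For the second part, $(ME)^*ME\le r^{h/2}P^{-2}(M^*M)^2$ in the sense of quadratic forms. The diagonal entries of $(M^*M)^2$ are at most
$r^{-h}P^2C^2$, since the bad columns were removed. So the columns of $ME$ have norms at most $r^{-h/4}C$, and we get the required gain in
$\col(f^{(2)})$.

The third part is $f$ restricted to those words $w=uvb$ for which the column $vb$ is bad. Fix a row $\xi$. For each $i$ and $z_{i-1}$ consider
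the numbers $r^{2\gamma_i-\delta}|f_i|^2$, indexed by $w_i\in Y_i$. Each of them is at most $r^{-h}$, because the sign is $\flat$, and their sum is
$\lee1$. Also $\#Y_i\ge r^h$, because $f\neq0$. Divide all these numbers by a common factor $N^{\varepsilon(\kappa)}$, so that every sum becomes at
most $1$, and spread the missing mass uniformly over $Y_i$. This defines a chain, for which
$$
N^{-\delta}\sum_w|f^{(3)}(\xi,w)|^2\lee N^{-2\gamma}\,\mathbb{P}(vb\text{ is bad}).
$$
The law of $vb$ given $u$ depends only on $z_k$, and the set of bad columns depends only on $z_k,\theta_*,j$. Let $F(z_k,\theta_*,j)$ be the
probability of this set under this law; put $F=0$ if no $u$ produces these $z_k,\theta_*$ and the group of $j$. By (\ref{main}), each column is
bad for a proportion $\lee r^{-h}$ of the $j$ in a group. So the mean of $F$ over each group is $\lee r^{-h}$. By Lemma 3,
$$
\mathbb{P}(vb\text{ is bad})=\E\,F(z_k,\theta_*,j)\lee r^{-h}.
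$$
Thus $\row(f^{(3)})\lee r^{-h/2}N^{-\gamma}$. This proves the claim and the lemma. $\square$

{\bf 10.\,\,\, Proofs of theorems.}

{\bf 10.1.\,\,\, Proof of Theorem 4.}\,\,\,
Take $h=\min(\varepsilon,1)/3$. Starting from $1/2$ and applying Lemma 6 a finite number of times, we reach an admissible $a<h$. As we may assume
that $\beta+\gamma\le1$ in (\ref{type}), it follows that $\op(1)\lee N^{2h}$. We use this for the state $z=(1,0)$, and we replace the points
$[w]$ by $x_w$ with the help of Lemma 4. For $\Psi(\xi)=\sum_wc_we(\xi x_w)$ we get
$$
\sum_{\xi=0}^{N-1}\lambda(\xi)^{1-\delta}|\Psi(\xi)|^2\lee N^{\delta+4h}\sum_w|c_w|^2.
$$
By continuity this holds for all probability vectors $\lambda$. For $\lambda$ proportional to $|\Psi|^{2/\delta}$ the left side equals
$\big(\sum_\xi|\Psi(\xi)|^{2/\delta}\big)^\delta$. Theorem 4 follows when $\kappa$ is small enough. $\square$

{\bf 10.2.\,\,\, The critical moment.}\,\,\,
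We prove that for every $\varepsilon>0$
\begin{equation}
\Big(\sum_{0\le n<N}|d_n|^{2/D}\Big)^{D/2}\ll_\varepsilon N^\varepsilon. \label{crit}
\end{equation}
Take $\kappa$ from Theorem 4 with $\delta=D$, and fix a power of two $\nu\ge1/\kappa$. It is enough to consider $N=L^\nu$ with large integers $L$.

Cut the expansion of an irrational number at the first even place where the square of the continuant is at least $L$. Let $\mathcal{W}$ be the
set of all words so obtained, and put $p_w=2^{-S(w)}$. The numbers whose expansion begins with $w\in\mathcal{W}$ form an interval of length at
most $1/L$ and of $\mu$-measure $p_w$. These intervals partition the irrationals of $[0,1]$. So, by Theorem B,
\begin{equation}
\sum_{w\in\mathcal{W}}p_w=1,\qquad\sum_{w\in\mathcal{W}}p_w^2\ll L^{-D}. \label{weights}
\end{equation}
Let $[w;x]$ be the number whose expansion consists of $w$ followed by the digits of $x$. The independence of the partial quotients gives
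\begin{equation}
d_n=\int_0^1\sum_{w\in\mathcal{W}^\nu}p_w\,e(n[w;x])\,d\mu(x),\qquad|[w;x]-[w]|\le1/N. \label{repr}
\end{equation}

Let $\mathcal{W}_0$ consist of the words of $\mathcal{W}$ with $\cn{w}^2\le L^{1+\kappa}$. All words of $\mathcal{W}$ have length $O(\log L)$. In a
word outside $\mathcal{W}_0$, one of the last two digits is at least $L^{\kappa/4}-1$. So these words have total weight
$O(2^{-L^{\kappa/4}}\log L)$, and replacing $\mathcal{W}$ by $\mathcal{W}_0$ in (\ref{repr}) changes each $d_n$ by $O(1/N)$.

List the words of $\mathcal{W}_0$ in order of non-increasing $p_w$. Cut the list into consecutive sets $\mathcal{V}_1,\mathcal{V}_2,\dots$ of
$T=\lfloor L^D\rfloor$ words each; the last set may be smaller. (This grouping is familiar from sparse recovery \cite{CRT}.) Put
$\sigma_j=\big(\sum_{w\in\mathcal{V}_j}p_w^2\big)^{1/2}$. No weight in $\mathcal{V}_{j+1}$ exceeds the mean weight in $\mathcal{V}_j$, so
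$\sigma_{j+1}\le T^{-1/2}\sum_{w\in\mathcal{V}_j}p_w$. By (\ref{weights}),
$$
\sum_j\sigma_j\le\sigma_1+T^{-1/2}\ll L^{-D/2}.
$$
The set $\mathcal{W}_0^\nu$ is the disjoint union of the $\kappa$-products $\mathcal{V}_{j_1}\cdots\mathcal{V}_{j_\nu}$. We apply Theorem 4 to each
of them, for each $x$, and use Minkowski's inequality. The left side of (\ref{crit}) is then at most
$$
N^{D/2+\varepsilon}\Big(\sum_j\sigma_j\Big)^\nu+O(1)\ll_\varepsilon N^\varepsilon.
$$

{\bf 10.3.\,\,\, Proof of Theorem 1.}\,\,\,
Let $p>2/D$. By (\ref{crit}) and Theorem A,
$$
\sum_{N\le n<2N}|d_n|^p\le N^{-\eta_0(p-2/D)+o(1)}.
$$
Summation over the powers of two shows that the series converges.

Suppose now that $\sum|d_n|^{2/D}$ converges. By H\"older's inequality, for any $n_0$,
$$
\sum_{1\le n\le N}d_n^2\le n_0+N^{1-D}\Big(\sum_{n>n_0}|d_n|^{2/D}\Big)^D.
$$
So the left side is $o(N^{1-D})$, which contradicts (\ref{mean}). Hence the series diverges for $p=2/D$, and also for all smaller $p$.
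$\square$

{\bf 10.4.\,\,\, Proof of Theorem 2.}\,\,\,
For $p>2/D$ the sequence $n(d_n^*)^p$ is bounded by Theorem 1. So $d_n^*\le n^{-D/2+o(1)}$. Now let $\varepsilon>0$ and
$N=\lceil n^{1+\varepsilon}\rceil$. By (\ref{mean}) and the upper bound just proved,
$$
N^{1-D}\ll\sum_{i\le N}(d_i^*)^2\le n^{1-D+o(1)}+N(d_n^*)^2.
$$
The first term on the right is $o(N^{1-D})$. Therefore $d_n^*\gg n^{-(1+\varepsilon)D/2}$ for large $n$. $\square$

{\bf 10.5.\,\,\, Proof of Theorem 3 and Corollary 1.}\,\,\,
We begin with statement (ii). By (\ref{crit}), the terms with $|d_n|>N^{-D/2+\varepsilon/3}$ contribute to the sum (\ref{mean}) at most
$$
N^{(D/2-\varepsilon/3)(2/D-2)+o(1)}=o(N^{1-D}).
$$
The terms with $|d_n|<cN^{-D/2}$ contribute at most $c^2N^{1-D}$. If $c$ is a small enough absolute constant, the remaining terms contribute
$\gg N^{1-D}$. So there are $\gg N^{1-2\varepsilon/3}$ of them, and (ii) follows.

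In statement (i), the lower bound follows from (ii), and the upper bound from (\ref{crit}) and H\"older's inequality. Corollary 1 follows from
the case $p=1$ by partial summation. $\square$

\end{document}
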